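\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H}
\newcommand{\Q}{\mathbf Q}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bn}{\mathbf n}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}

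\begin{document}

\title[Pointwise convergence and models without nilsystems]{Pointwise non-conventional ergodic averages and strictly ergodic models without nilsystems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Huang, Shao and Ye states that for an ergodic system $(X,\X,\mu,T)$ and $f_1,\ldots,f_d\in L^\infty(\mu)$ the averages
\[
\frac1{N^2}\sum_{n,m=0}^{N-1}f_1(T^nx)f_2(T^{n+m}x)\cdots f_d(T^{n+(d-1)m}x)
\]
converge a.e. We prove it by a short induction which uses only Birkhoff's theorem, disintegration of measures and the separability of $L^2(\mu)$. No seminorms, nilsystems or strictly ergodic models are needed. We then deduce their theorems on strictly ergodic models for progressions, faces and parallelepipeds, again without the Host--Kra structure theorem.
\end{abstract}

\maketitle

\section{Introduction}

This section contains the statements to be proved, their history, and an outline of the argument.

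\subsection{Main results}
A \emph{topological dynamical system} (t.d.s.) $(X,T)$ is a homeomorphism $T$ of a compact metric space $X$. A \emph{measurable system} (m.p.t.) $(X,\X,\mu,T)$ is an invertible measure preserving transformation of a Lebesgue probability space. A \emph{model} of an m.p.t.\ is a t.d.s.\ which, with one of its invariant measures, is isomorphic to it. An action by homeomorphisms is \emph{uniquely ergodic} if it has exactly one invariant Borel probability measure, and \emph{strictly ergodic} if it is also minimal.

Let $(\hat X,T)$ be a minimal t.d.s., $x\in\hat X$ and $d\in\N$. Index the coordinates of $\hat X^{2^d}$ by $\ep\in\{0,1\}^d$ and put $x^{[d]}=(x,\ldots,x)\in \hat X^{2^d}$. The face group and the parallelepiped group are
\[
\F^{[d]}=\{(T^{\bn\cdot\ep})_\ep:\bn\in\Z^d\},\qquad
\G^{[d]}=\{(T^{n+\bn\cdot\ep})_\ep:n\in\Z,\ \bn\in\Z^d\}.
\]
The orbit closures of $x^{[d]}$ under them are written $\overline{\F^{[d]}}(x^{[d]})$ and $\Q^{[d]}(\hat X)$. On $\hat X^d$ put $\tau_d=T\times\cdots\times T$ and $\sigma_d=T\times T^2\times\cdots\times T^d$, and let $N_d(\hat X)$ be the orbit closure of $(x,\ldots,x)$ under the group $\langle\tau_d,\sigma_d\rangle$. By minimality, $\Q^{[d]}(\hat X)$ and $N_d(\hat X)$ do not depend on $x$.

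The following four theorems are the results of Huang, Shao and Ye in \cite{HSY}, with their lettering. In each of them $(X,\X,\mu,T)$ is an ergodic m.p.t.\ and $d\in\N$.

\medskip
\noindent{\bf Theorem A:} {\em There is a strictly ergodic model $(\hat X,T)$ for which
\begin{enumerate}
\item $(\overline{\F^{[d]}}(x^{[d]}),\F^{[d]})$ is strictly ergodic for every $x\in\hat X$;
\item $(\Q^{[d]}(\hat X),\G^{[d]})$ is strictly ergodic.
\end{enumerate}}

\medskip
\noindent{\bf Theorem B:} {\em There is a strictly ergodic model $(\hat X,T)$ for which the action of $\langle\tau_d,\sigma_d\rangle$ on $N_d(\hat X)$ is strictly ergodic.}

\medskip
\noindent{\bf Theorem C:} {\em For any $f_\ep\in L^\infty(\mu)$, $\ep\in\{0,1\}^d$, both
\[
\frac1{N^d}\sum_{\bn\in[0,N-1]^d}\ \prod_{\ep\ne\mathbf 0}f_\ep(T^{\bn\cdot\ep}x)
\quad\text{and}\quad
\frac1{N^{d+1}}\sum_{(n,\bn)\in[0,N-1]^{d+1}}\ \prod_{\ep}f_\ep(T^{n+\bn\cdot\ep}x)
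\]
converge for $\mu$-a.e.\ $x$.}

\medskip
\noindent{\bf Theorem D:} {\em For any $f_1,\ldots,f_d\in L^\infty(\mu)$,
\begin{equation}\label{eq-D}
\frac1{N^2}\sum_{n,m=0}^{N-1}f_1(T^nx)f_2(T^{n+m}x)\cdots f_d(T^{n+(d-1)m}x)
\end{equation}
converges for $\mu$-a.e.\ $x$, and the limit is a constant.}

\medskip
Our main contribution is an elementary proof of Theorem D, given in full in Sections \ref{sec-dual} and \ref{sec-D}.

We then obtain Theorems A and B from the convergence theorem, reversing the order of \cite{HSY}, and Theorem C follows. Theorems A and B contain the Jewett--Krieger theorem, so they need some input of that kind. As in \cite{HSY}, we quote Weiss's relative version of it, the pointwise ergodic theorem for $\Z^r$, and the previously known minimality of the three orbit closures. Nothing from the theory of Host--Kra factors or of nilsystems is used.

One model serves for all $d$, and it makes the orbit closure of \emph{every} point of the product space uniquely ergodic (Theorem \ref{thm-model}). As in \cite{HSY}, the limits in Theorems C and D are integrals with respect to the unique invariant measures (Corollary \ref{cor-limit}).

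\subsection{Backgrounds}
We recall the earlier proofs and what they rely on.

\subsubsection{Topological model}
Jewett \cite{Jewett} found strictly ergodic models for weakly mixing systems and Krieger \cite{Krieger} for all ergodic systems. Weiss \cite{Weiss} showed that such a model can be built over a prescribed uniquely ergodic model of a factor.

Huang, Shao and Ye apply Weiss's theorem to a Host--Kra factor, which is an inverse limit of nilsystems by the structure theorem of \cite{HK}. They then identify the invariant measures by induction on $d$, separately for each of the three groups. Their work later appeared in revised form in \cite{HSY-AP} and \cite{HSY-cube}. The proof of Theorem B in \cite{HSY-AP} is streamlined, but it still rests on \cite{HK}, on \cite{HKM} and on the unique ergodicity of orbit closures in nilmanifolds.

Topological models of the Host--Kra factors have also been constructed through nilspaces, by Candela and Szegedy \cite{CS} and by Gutman and Lian \cite{GL}. Ackelsberg, Jamneshan and Shalom \cite{AJS} recently used nilpotent structure to prove that minimal systems of finite order are uniquely ergodic for every countable abelian acting group.

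\subsubsection{Ergodic averages}
The averages $\frac1N\sum_{n<N}f_1(T^nx)\cdots f_d(T^{dn}x)$ go back to Furstenberg \cite{F77}. Their convergence in $L^2$ is due to Host and Kra \cite{HK} and to Ziegler \cite{Z}. Proofs without nilsystems, valid for several transformations, were given by Tao \cite{Tao}, Austin \cite{Austin}, Host \cite{Host} and Walsh \cite{Walsh}. Bourgain \cite{Bourgain} proved a.e.\ convergence for $d=2$, and a recent preprint \cite{OpenAI} announces it for all $d$ when $T$ is mixing. We do not address that one-parameter problem.

Theorem C was first proved by Assani \cite{Assani}. Chu and Frantzikinakis \cite{CF} extended it to non-commuting transformations, using uniformity estimates and the structure theorem. Theorem D is derived from Theorem B in \cite{HSY,HSY-AP}.

The closest precedent for a proof without nilsystems is the work of Donoso and Sun \cite{DS}, who prove analogues of Theorems C and D for commuting transformations. They replace the structure theorem by sated and magic extensions, and construct strictly ergodic models for these extensions by the Weiss--Rosenthal theorem. Our proof of Theorem D needs neither step.

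\subsection{Main ideas of the proofs}
For a typical $x$, each limit point of \eqref{eq-D} equals $\int f_1\otimes\cdots\otimes f_d\,d\la$ for some $\langle\tau_d,\sigma_d\rangle$-invariant self-joining $\la$. We do not try to identify $\la$. We write the integral as an inner product $\langle f_d,F_\la\rangle$, where the \emph{dual function} $F_\la$ is the conditional expectation of $f_1\otimes\cdots\otimes f_{d-1}$ given the last coordinate.

If $f_d$ is itself a dual function, then \eqref{eq-D} is an integral of averages with only $d-1$ terms, so it converges by induction. Hence, if $\la$ and $\la'$ arise from the same $x$, then $F_\la-F_{\la'}$ is orthogonal to all the dual functions, and therefore to itself. This gives Theorem D.

For the models, consider the factor generated by all dual functions. It is characteristic for every invariant coupling by its very definition, so the only task is to find a good topological model for it. The key observation is that, along a single orbit, a dual function is a \emph{multiple correlation sequence} of another system, once time is split into residue classes. Products of such sequences are of the same kind, and they have uniform Ces\`aro means by the convergence theorem. This takes the place of unique ergodicity for nilsystems.

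Several ingredients come from earlier work. Absorbing one function into the others in order to shorten the average is the mechanism of \cite{Tao,Austin,Host,Walsh}, and Austin \cite{Austin} does it by passing to a self-joining. Using all invariant couplings at once is in the spirit of his sated extensions \cite{Austin-thesis}. Treating limits of empirical measures as joinings is a standard device; see for instance \cite{Rudolph}. Dual functions of the cubic measures are from \cite{HK}, and their relation to the topology of the factor appears in \cite{HKM,CS}. The use of Weiss's theorem over a characteristic factor is the idea of \cite{HSY}. What appears to be new is the pointwise orthogonality argument of Section \ref{sec-D} and the use of Lemma \ref{lem-orbit} to obtain unique ergodicity.

\subsection{Organization of the paper}
Section \ref{sec-dual} introduces invariant couplings and dual functions. Section \ref{sec-D} proves Theorem D. The factor is constructed in Section \ref{sec-factor}, and Theorems A, B and C are proved in Section \ref{sec-model}. The three quoted results are stated in the Appendix.

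\section{Invariant couplings and dual functions}\label{sec-dual}

Here we fix notation which covers progressions, faces and parallelepipeds together, and record two identities and a lemma.

\subsection{Conventions}
Every m.p.t.\ is isomorphic to the shift on $[-1,1]^{\Z}$ with an invariant measure. So we may assume that $(X,T)$ is a t.d.s.\ and $\mu$ is an invariant Borel probability measure. No minimality or unique ergodicity is assumed. All our expressions are multilinear, so we take the functions $f_j$ to be Borel with values in $[-1,1]$. We write $\bigotimes_jf_j(\by)=\prod_jf_j(y_j)$ and $\langle f,g\rangle=\int fg\,d\mu$.

\subsection{Linear forms}
A \emph{form} is a surjective homomorphism $\Z^r\to\Z$. A family of forms $L=(L_1,\ldots,L_k)$ on $\Z^r$ defines an action of $\Z^r$ on $X^k$ by
\[
T_L^{\bn}=T^{L_1(\bn)}\times\cdots\times T^{L_k(\bn)}.
\]
We call $L$ \emph{pairwise independent} if no two of its members are proportional. The following three families have this property:
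\begin{align}
&(n,m)\mapsto n+(j-1)m, && 1\le j\le d;\label{forms-AP}\\
&\bn\mapsto\bn\cdot\ep, && \ep\in\{0,1\}^d\setminus\{\mathbf 0\};\label{forms-F}\\
&(n,\bn)\mapsto n+\bn\cdot\ep, && \ep\in\{0,1\}^d.\label{forms-G}
\end{align}

Let $\{\Phi_N\}$ be a tempered F{\o}lner sequence in $\Z^r$ (see the Appendix); the basic example is $\Phi_N=[0,N-1]^r$. Put
\[
A_N(f_1,\ldots,f_k)(x)=\frac1{|\Phi_N|}\sum_{\bn\in\Phi_N}\prod_{j=1}^kf_j(T^{L_j(\bn)}x).
\]

\subsection{Dual functions}
Let $J_L$ be the set of $T_L$-invariant Borel probability measures on $X^k$ whose $k$ marginals all equal $\mu$. We call its elements \emph{invariant couplings}. The product measure is one of them.

Let $k\ge2$, $\la\in J_L$ and $1\le i\le k$. Disintegrate $\la=\int\la_x\,d\mu(x)$ over the $i$-th coordinate, so that $\la_x$ is carried by $\{\by\in X^k:y_i=x\}$. Invariance of $\la$ and uniqueness of the disintegration give
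\begin{equation}\label{eq-equiv}
(T_L^{\bn})_*\la_x=\la_{T^{L_i(\bn)}x}\qquad\text{for a.e.\ $x$ and all $\bn\in\Z^r$.}
\end{equation}

\begin{de}
The \emph{dual function} associated with $L$, $\la$, $i$ and $(f_j)_{j\ne i}$ is
\[
F(x)=\int\prod_{j\ne i}f_j(y_j)\,d\la_x(\by).
\]
\end{de}

It is a Borel function with values in $[-1,1]$. For every choice of the remaining function $f_i$ we have
\begin{equation}\label{eq-dual}
\int\bigotimes_{j=1}^kf_j\,d\la=\langle f_i,F\rangle .
\end{equation}
Moreover, by \eqref{eq-equiv}, for a.e.\ $x$ and all $\bn\in\Z^r$,
\begin{equation}\label{eq-shift}
F(T^{L_i(\bn)}x)=\int\prod_{j\ne i}f_j(T^{L_j(\bn)}y_j)\,d\la_x(\by).
\end{equation}

\subsection{Limit points of the averages}

\begin{lem}\label{lem-limit}
Let $\mu$ be ergodic and let $\HH$ be a countable family of Borel functions $X\to[-1,1]$. Then a.e.\ $x$ has the following property. Every increasing sequence of positive integers has a subsequence $\{N_t\}$ such that, for some $\la\in J_L$ carried by the $T_L$-orbit closure of $(x,\ldots,x)$,
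\[
\lim_{t\to\infty}A_{N_t}(h_1,\ldots,h_k)(x)=\int\bigotimes_{j=1}^kh_j\,d\la
\qquad\text{for all }h_1,\ldots,h_k\in\HH.
\]
\end{lem}

\begin{proof}
Let $\mathcal C$ be a countable uniformly dense subset of $C(X,[-1,1])$. Since $L_j$ is onto, the action $\bn\mapsto T^{L_j(\bn)}$ is ergodic. By the pointwise ergodic theorem (Theorem \ref{thm-pet}), a.e.\ $x$ satisfies
\begin{equation}\label{eq-generic}
\frac1{|\Phi_N|}\sum_{\bn\in\Phi_N}\varphi(T^{L_j(\bn)}x)\longrightarrow\int\varphi\,d\mu
\end{equation}
for all $j$ and all $\varphi$ of the form $g$ or $|h-g|$, with $g\in\mathcal C$ and $h\in\HH$.

Fix such an $x$. Choose the subsequence so that the measures
\[
\frac1{|\Phi_{N_t}|}\sum_{\bn\in\Phi_{N_t}}\delta_{T_L^{\bn}(x,\ldots,x)}
\]
have a weak$^*$ limit $\la$. It is carried by the orbit closure, it is invariant by the F{\o}lner property, and its marginals equal $\mu$ by \eqref{eq-generic}. For $h_j\in\HH$ and $g_j\in\mathcal C$ we have
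\[
\Big|\prod_jh_j(y_j)-\prod_jg_j(y_j)\Big|\le\sum_j|h_j-g_j|(y_j).
\]
Since $\bigotimes_jg_j$ is continuous, this and \eqref{eq-generic} give
\[
\limsup_{t\to\infty}\Big|A_{N_t}(h_1,\ldots,h_k)(x)-\int\bigotimes_jh_j\,d\la\Big|
\le2\sum_j\|h_j-g_j\|_{L^1(\mu)} .
\]
The right side can be made arbitrarily small.
\end{proof}

\section{Proof of Theorem D}\label{sec-D}

The induction passes through self-joinings, so we state the result without assuming ergodicity. General forms and F{\o}lner sequences cost nothing in the proof and will be used in Section \ref{sec-factor}.

\subsection{The convergence theorem}

\begin{thm}\label{thm-main}
Let $L_1,\ldots,L_k$ be forms on $\Z^r$ with $L_1(\be)=\cdots=L_k(\be)=1$ for some $\be\in\Z^r$, and let $\{\Phi_N\}$ be a tempered F{\o}lner sequence. For every m.p.t.\ $(X,\X,\mu,T)$ and all $f_1,\ldots,f_k\in L^\infty(\mu)$, the averages $A_N(f_1,\ldots,f_k)$ converge a.e.
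\end{thm}

\begin{proof}
For $k=1$ this is the pointwise ergodic theorem. Let $k\ge2$, and assume the result for $k-1$ forms and all systems. The set of points where the averages converge is Borel and does not depend on the measure. By the ergodic decomposition we may therefore assume that $\mu$ is ergodic.

For $\la\in J_L$, let $F_\la$ be the dual function associated with $\la$, $i=k$ and $f_1,\ldots,f_{k-1}$.

\medskip
\noindent{\bf Step 1.} \emph{For each $\la\in J_L$, the averages $A_N(f_1,\ldots,f_{k-1},F_\la)$ converge a.e.}

The map $\tau_k=T\times\cdots\times T=T_L^{\be}$ preserves $\la$. For $j<k$ define a function on $X^k$ by
\[
g_j(\by)=f_j(y_k)f_j(y_j).
\]
By \eqref{eq-shift}, and because $y_k=x$ for $\la_x$-a.e.\ $\by$, we have for a.e.\ $x$
\[
A_N(f_1,\ldots,f_{k-1},F_\la)(x)
=\int\frac1{|\Phi_N|}\sum_{\bn\in\Phi_N}\prod_{j=1}^{k-1}g_j\big(\tau_k^{L_j(\bn)}\by\big)\,d\la_x(\by).
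\]
By the induction hypothesis for the system $(X^k,\la,\tau_k)$, the integrand converges $\la$-a.e. Hence, for a.e.\ $x$, it converges $\la_x$-a.e., and bounded convergence completes the step.

\medskip
\noindent{\bf Step 2.} \emph{The averages $A_N(f_1,\ldots,f_k)$ converge a.e.}

Since $L^2(\mu)$ is separable, the set $\{F_\la:\la\in J_L\}$ contains a sequence $G_1,G_2,\ldots$ which is dense in it. Let $\HH=\{f_1,\ldots,f_k,G_1,G_2,\ldots\}$. Fix a point $x$ for which Lemma \ref{lem-limit} holds and all the limits
\[
c_l=\lim_{N\to\infty}A_N(f_1,\ldots,f_{k-1},G_l)(x),\qquad l\in\N,
\]
exist. By Step 1, almost every $x$ qualifies.

Let $\alpha$ and $\alpha'$ be limit points of the bounded sequence $A_N(f_1,\ldots,f_k)(x)$. Apply Lemma \ref{lem-limit} along sequences which realize them. In view of \eqref{eq-dual}, we obtain $\la,\la'\in J_L$ such that
\[
\alpha=\langle f_k,F_\la\rangle,\qquad\alpha'=\langle f_k,F_{\la'}\rangle,\qquad
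\langle G_l,F_\la\rangle=c_l=\langle G_l,F_{\la'}\rangle\quad\text{for all }l.
\]
Thus $F_\la-F_{\la'}$ is orthogonal to every $G_l$. By density it is orthogonal to $F_\la$ and to $F_{\la'}$, so it is zero. Hence $\alpha=\alpha'$, and the sequence converges.
\end{proof}

\subsection{Arithmetic progressions}

\begin{proof}[Proof of Theorem D]
Apply Theorem \ref{thm-main} to the family \eqref{forms-AP}, with $\be=(1,0)$ and $\Phi_N=[0,N-1]^2$. Replacing $x$ by $Tx$ changes \eqref{eq-D} by at most $2/N$. So the limit is $T$-invariant, and by ergodicity it is constant.
\end{proof}

Integrating \eqref{eq-D} shows that this constant is
\[
\lim_{N\to\infty}\frac1N\sum_{m=0}^{N-1}\int f_1(x)f_2(T^mx)\cdots f_d(T^{(d-1)m}x)\,d\mu(x).
\]
In other words, it is the integral of $\bigotimes_jf_j$ with respect to the Furstenberg self-joining.

\begin{rem}
For Theorem D, the pointwise ergodic theorem is applied only to averages $N^{-2}\sum_{n,m<N}\varphi(T^{n+am}x)$ with a fixed integer $a\ge0$. For these Birkhoff's theorem is enough. Indeed, if $S_M=\sum_{n<M}\varphi(T^nx)=Mc+o(M)$, then $(S_{am+N}-S_{am})/N\to c$ uniformly in $0\le m<N$.
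\end{rem}

\section{Correlation sequences and a characteristic factor}\label{sec-factor}

In this section we construct the factor which replaces the nilfactors of \cite{HSY}.

\subsection{Correlation sequences}

\begin{de}
Let $\ell_1,\ldots,\ell_s:\Z^r\to\Z$ be arbitrary homomorphisms. A \emph{correlation sequence of type $(\ell_1,\ldots,\ell_s)$} is a function on $\Z^r$ of the form
\begin{equation}\label{eq-corr}
u(\bn)=\int\prod_{j=1}^sg_j(S^{\ell_j(\bn)}\omega)\,dP(\omega),
\end{equation}
where $(\Omega,P,S)$ is any m.p.t.\ and $g_j:\Omega\to[-1,1]$ are measurable. We call $u:\Z^r\to[-1,1]$ a \emph{piecewise correlation sequence} if there is $q\in\N$ such that $\bn\mapsto u(q\bn+\ba)$ is a correlation sequence for every $\ba\in\Z^r$.
\end{de}

A \emph{cube of side $N$} is a translate of $[0,N-1]^r$ in $\Z^r$. A bounded function $u:\Z^r\to\R$ has a \emph{uniform mean} if its averages over cubes of side $N$ converge to a constant as $N\to\infty$, uniformly in the position of the cube.

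For the structure theory of correlation sequences see \cite{BHK}. We need only the following facts. The third is known from the theorems on mean convergence, and here it comes from Theorem \ref{thm-main}.

\begin{lem}\label{lem-corr}
\begin{enumerate}
\item The correlation sequences of a fixed type form a compact set in the topology of pointwise convergence.
\item Piecewise correlation sequences are preserved by products, by translations, and by composition with homomorphisms $\Z^{r'}\to\Z^r$.
\item Every piecewise correlation sequence has a uniform mean.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replace $P$ by the law of the process $(g_j(S^n\omega))_{j,n}$. Then in \eqref{eq-corr} the map $S$ is the shift on $([-1,1]^s)^{\Z}$ and the $g_j$ are coordinate functions. So the set in question is a continuous image of the weak$^*$ compact set of shift-invariant probability measures.

(2) A product of two correlation sequences is a correlation sequence of the product system. Composing \eqref{eq-corr} with a homomorphism $\theta$ replaces $\ell_j$ by $\ell_j\circ\theta$. In particular $q$ may be replaced by any of its multiples, so two piecewise correlation sequences have a common $q$. This settles products. Translations are covered by the definition. For compositions, note that $u(\theta(q\bn+\ba))=u(q\theta(\bn)+\theta(\ba))$.

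(3) First let $u$ be given by \eqref{eq-corr}, and suppose that it has no uniform mean. Then there are $\alpha<\beta$ such that $u$ has average less than $\alpha$ on arbitrarily large cubes, and average greater than $\beta$ on arbitrarily large cubes. Choose cubes $B_1,B_2,\ldots$ of the two kinds alternately, with sides $N_1<N_2<\cdots$, and put
\[
\Phi_t=[0,N_t-1]\times B_t\subset\Z^{r+1}.
\]
At each stage take $N_t$ so large that $\Phi_1,\ldots,\Phi_{t-1}\subset[-N_t,N_t]^{r+1}$. Then $\bigcup_{t'<t}(\Phi_t-\Phi_{t'})$ lies in a cube of side $3N_t$, so $\{\Phi_t\}$ is a tempered F{\o}lner sequence.

Apply Theorem \ref{thm-main} to $(\Omega,P,S)$, the functions $g_j$ and the forms $(n,\bn)\mapsto n+\ell_j(\bn)$. The integral of the $t$-th average with respect to $P$ is the average of $u$ over $B_t$. By bounded convergence these numbers converge, a contradiction.

Now let $u$ be a piecewise correlation sequence. Up to $O(N^{r-1})$ points, a cube of side $N$ is the disjoint union of the sets $qB+\ba$, $\ba\in[0,q-1]^r$, where $B$ is a cube of side $\lfloor N/q\rfloor-1$. So the first case, applied to the $q^r$ sequences $u(q\bn+\ba)$, gives the result.
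\end{proof}

\subsection{Dual functions along an orbit}

\begin{lem}\label{lem-orbit}
Let $F$ be a dual function associated with a pairwise independent family $L$. There is a closed set $K_F\subset[-1,1]^{\Z}$ of piecewise correlation sequences such that $(F(T^nx))_{n\in\Z}\in K_F$ for a.e.\ $x$.
\end{lem}

\begin{proof}
Let $\la$, $i$ and $(f_j)_{j\ne i}$ be the data which define $F$. Choose $\bw,\bv\in\Z^r$ with
\[
L_i(\bw)=1,\qquad L_i(\bv)=0,\qquad L_j(\bv)\ne0\quad(j\ne i).
\]
To find $\bv$, note that no $L_j$ with $j\ne i$ vanishes identically on the kernel of $L_i$ in $\mathbb Q^r$. A rational vector space is not a finite union of proper subspaces, so a rational $\bv$ exists, and we clear denominators. Put
\[
S=T_L^{\bv},\qquad q=\prod_{j\ne i}|L_j(\bv)|,\qquad b_j=\frac{qL_j(\bw)}{L_j(\bv)}\in\Z,\qquad g_j(\by)=f_j(y_j).
\]
Since $L_i(\bv)=0$, \eqref{eq-equiv} shows that $S$ preserves $\la_x$ for a.e.\ $x$. Now \eqref{eq-shift} with $\bn=qn\bw$ gives, for a.e.\ $x$ and all $n\in\Z$,
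\[
F(T^{qn}x)=\int\prod_{j\ne i}f_j(T^{qnL_j(\bw)}y_j)\,d\la_x(\by)
=\int\prod_{j\ne i}g_j(S^{b_jn}\by)\,d\la_x(\by).
\]
This is a correlation sequence of the system $(X^k,\la_x,S)$, and its type does not depend on $x$. Let $K$ be the set of all correlation sequences of that type, and put
\[
K_F=\{u\in[-1,1]^{\Z}:(u(qn+a))_{n\in\Z}\in K\text{ for every }a\in\Z\}.
\]
This set is closed by Lemma \ref{lem-corr}(1). The formula above, used at each of the points $T^ax$, shows that it contains $(F(T^nx))_n$ for a.e.\ $x$.
\end{proof}

\subsection{The factor generated by the dual functions}

\begin{prop}\label{prop-factor}
Let $(X,\X,\mu,T)$ be ergodic. There are a strictly ergodic t.d.s.\ $(Y,T)$, with invariant measure $\nu$, and a measurable factor map $\pi:(X,\mu,T)\to(Y,\nu,T)$ with the following properties. Here $\Y=\pi^{-1}\B(Y)$.
\begin{enumerate}
\item If $L=(L_1,\ldots,L_k)$ is pairwise independent, $\la\in J_L$ and $f_j\in L^\infty(\mu)$, then
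\begin{equation}\label{eq-char}
\int\bigotimes_{j=1}^kf_j\,d\la=\int\bigotimes_{j=1}^k\E(f_j|\Y)\,d\la .
\end{equation}
\item For every family of forms $L=(L_1,\ldots,L_k)$ and every $\by\in Y^k$, the $T_L$-orbit closure of $\by$ is uniquely ergodic.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mathcal D$ be the set of all dual functions associated with pairwise independent families. Choose $F_1,F_2,\ldots\in\mathcal D$ dense in $\mathcal D$ for the norm of $L^2(\mu)$, and define
\[
\pi:X\to[-1,1]^{\N\times\Z},\qquad\pi(x)=\big(F_l(T^nx)\big)_{l,n}.
\]
This map intertwines $T$ with the shift in $n$, which we also denote by $T$. Let $\nu=\pi_*\mu$ and let $Y$ be the support of $\nu$.

(1) The case $k=1$ is trivial, so let $k\ge2$. Each $F\in\mathcal D$ is an $L^2$-limit of functions $F_l$, and hence is $\Y$-measurable up to a null set. So $\langle f_i,F\rangle=\langle\E(f_i|\Y),F\rangle$. By \eqref{eq-dual}, the integral $\int\bigotimes_jf_j\,d\la$ is unchanged when $f_i$ is replaced by $\E(f_i|\Y)$. Doing this for $i=1,\ldots,k$ in turn gives \eqref{eq-char}.

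(2) By Lemma \ref{lem-orbit} the closed set $\prod_lK_{F_l}$ has full $\nu$-measure, so it contains $Y$. Thus $n\mapsto y(l,n)$ is a piecewise correlation sequence for \emph{every} $y\in Y$ and every $l$.

Fix $\by\in Y^k$. If $H\in C(Y^k)$ is a finite product of coordinate functions, then $\bn\mapsto H(T_L^{\bn}\by)$ is a finite product of sequences of the form $\bn\mapsto y_j(l,L_j(\bn)+a)$. It has a uniform mean by Lemma \ref{lem-corr}(2) and (3). Uniform means exist for constants, and they pass to linear combinations and uniform limits. By the Stone--Weierstrass theorem, $\bn\mapsto H(T_L^{\bn}\by)$ therefore has a uniform mean $c(H)$ for every $H\in C(Y^k)$.

This says that
\[
\frac1{N^r}\sum_{\bn\in[0,N-1]^r}H\circ T_L^{\bn}\longrightarrow c(H)
\]
uniformly on the orbit of $\by$, and so, by continuity, on its closure. Hence $H$ has integral $c(H)$ for every invariant probability measure on that closure. This proves (2).

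Finally, $\nu$ is ergodic and has full support in $Y$, so some point of $Y$ has a dense orbit. By (2) with $k=r=1$, the system $(Y,T)$ is uniquely ergodic. It is minimal, because every nonempty closed invariant subset carries an invariant measure, which must be $\nu$.
\end{proof}

\section{Proofs of Theorems A, B and C}\label{sec-model}

We now lift Proposition \ref{prop-factor}(2) to a model of the whole system, and then specialize to the three families of forms.

\subsection{A model for all pairwise independent families}

\begin{thm}\label{thm-model}
Every ergodic m.p.t.\ has a strictly ergodic model $(\hat X,T)$ with the following property. For every pairwise independent family $L=(L_1,\ldots,L_k)$ and every $\bx\in\hat X^k$, the $T_L$-orbit closure of $\bx$ carries exactly one $T_L$-invariant probability measure $\rho_{L,\bx}$.
\end{thm}

\begin{proof}
Apply Weiss's theorem (Theorem \ref{thm-Weiss}) to the map $\pi$ of Proposition \ref{prop-factor}. We get a uniquely ergodic model $(\hat X,\hat\mu,T)$ and a continuous equivariant map $\hat\pi:\hat X\to Y$ such that $\hat\pi^{-1}\B(Y)$ corresponds to $\Y$. Restricting to the support of $\hat\mu$, we may assume that $\hat X$ is strictly ergodic.

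The isomorphism is an equivariant Borel bijection between invariant sets $X_0\subset X$ and $\hat X_0\subset\hat X$ of full measure. The sets $X_0^k$ and $\hat X_0^k$ have full measure for every coupling. So the invariant couplings of the two systems correspond to each other, and \eqref{eq-char} holds on $\hat X$.

Let $\la$ be a $T_L$-invariant probability measure on the orbit closure of $\bx$. Each $L_j$ is onto, so each marginal of $\la$ is $T$-invariant and equals $\hat\mu$. Thus $\la$ is an invariant coupling. Since $\hat\pi$ is continuous, the image of $\la$ in $Y^k$ is an invariant measure on the orbit closure of $(\hat\pi x_1,\ldots,\hat\pi x_k)$. By Proposition \ref{prop-factor}(2) there is only one such measure, say $\eta$. Regarding the conditional expectations as functions on $Y$, we obtain from \eqref{eq-char}
\[
\int_{\hat X^k}\bigotimes_{j=1}^kf_j\,d\la=\int_{Y^k}\bigotimes_{j=1}^k\E(f_j|\Y)\,d\eta
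\qquad\text{for all }f_1,\ldots,f_k\in C(\hat X).
\]
This formula determines $\la$.
\end{proof}

\subsection{Theorems A and B}

\begin{proof}[Proof of Theorems A and B]
Take the model of Theorem \ref{thm-model}, a point $x\in\hat X$, and $\bx=(x,\ldots,x)$.

For the family \eqref{forms-AP} we have $T_L^{(1,0)}=\tau_d$ and $T_L^{(1,1)}=\sigma_d$. So the acting group is $\langle\tau_d,\sigma_d\rangle$ and the orbit closure of $\bx$ is $N_d(\hat X)$. The family \eqref{forms-G} gives $(\Q^{[d]}(\hat X),\G^{[d]})$. The family \eqref{forms-F} gives $(\overline{\F^{[d]}}(x^{[d]}),\F^{[d]})$ with the coordinate $\ep=\mathbf 0$ deleted, and that coordinate is identically equal to $x$.

These three systems are uniquely ergodic by Theorem \ref{thm-model} and minimal by Theorem \ref{thm-minimal}.
\end{proof}

\subsection{Theorem C and the value of the limits}

\begin{cor}\label{cor-limit}
Identify an ergodic m.p.t.\ with its model from Theorem \ref{thm-model}. For every pairwise independent family $L$, every tempered F{\o}lner sequence and all $f_1,\ldots,f_k\in L^\infty(\mu)$,
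\[
\lim_{N\to\infty}A_N(f_1,\ldots,f_k)(x)=\int\bigotimes_{j=1}^kf_j\,d\rho_{L,(x,\ldots,x)}\qquad\text{for a.e.\ }x.
\]
\end{cor}

\begin{proof}
Apply Lemma \ref{lem-limit} with $\HH=\{f_1,\ldots,f_k\}$. Whatever the subsequence, the measure it provides is $\rho_{L,(x,\ldots,x)}$.
\end{proof}

Theorem C is the case of the families \eqref{forms-F} and \eqref{forms-G}, averaged over the cubes $[0,N-1]^r$. For the family \eqref{forms-AP}, the corollary identifies the constant in Theorem D as the integral of $\bigotimes_jf_j$ with respect to the unique invariant measure on $N_d(\hat X)$.

\begin{rem}
The convergence in Theorem C does not depend on Weiss's theorem. In Lemma \ref{lem-limit}, let $\HH$ consist of the $f_j$ and the functions $g\circ\pi$, with $g$ in a countable dense subset of $C(Y,[-1,1])$. By Proposition \ref{prop-factor}(2), the averages $A_N(g_1\circ\pi,\ldots,g_k\circ\pi)(x)$ converge whenever $\pi(x)\in Y$. So all the couplings which the lemma provides at $x$ agree on the functions $\bigotimes_jg_j\circ\pi$. By $L^1$-approximation they agree on $\bigotimes_j\E(f_j|\Y)$, and by \eqref{eq-char} they agree on $\bigotimes_jf_j$.
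\end{rem}

\appendix

\section{Results quoted from the literature}

Besides textbook measure theory and the ergodic decomposition, we use three results. All three are also quoted in \cite{HSY}. Theorem D needs only Birkhoff's case of the first.

\subsection{The pointwise ergodic theorem}
A sequence $\{\Phi_N\}$ of nonempty finite subsets of $\Z^r$ is a \emph{F{\o}lner sequence} if $|(\Phi_N+\ba)\triangle\Phi_N|/|\Phi_N|\to0$ for every $\ba\in\Z^r$. It is \emph{tempered} if there is a constant $C$ with $|\bigcup_{M<N}(\Phi_N-\Phi_M)|\le C|\Phi_N|$ for all $N$.

\begin{thm}[Lindenstrauss \cite{Lin}]\label{thm-pet}
Let $\bn\mapsto R^{\bn}$ be a measure preserving action of $\Z^r$ on a Lebesgue probability space $(X,\X,\mu)$, let $\{\Phi_N\}$ be a tempered F{\o}lner sequence, and let $\varphi\in L^1(\mu)$. Then $|\Phi_N|^{-1}\sum_{\bn\in\Phi_N}\varphi(R^{\bn}x)$ converges a.e. For an ergodic action the limit is $\int\varphi\,d\mu$.
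\end{thm}

\subsection{The relative Jewett--Krieger theorem}

\begin{thm}[Weiss \cite{Weiss}; see also \cite{BCL}]\label{thm-Weiss}
Let $(X,\X,\mu,T)$ be an ergodic m.p.t., let $(Y,T)$ be a strictly ergodic t.d.s.\ with invariant measure $\nu$, and let $\pi:(X,\mu,T)\to(Y,\nu,T)$ be a measurable factor map. Then there are a uniquely ergodic t.d.s.\ $(\hat X,T)$ with invariant measure $\hat\mu$, a topological factor map $\hat\pi:\hat X\to Y$, and an isomorphism $(X,\mu,T)\to(\hat X,\hat\mu,T)$ which takes $\pi^{-1}\B(Y)$ to $\hat\pi^{-1}\B(Y)$ modulo null sets.
\end{thm}

\subsection{Minimality}
The last result is purely topological. It is used only to pass from unique ergodicity to strict ergodicity in Theorems A and B.

\begin{thm}[Glasner \cite{Glasner}; Shao and Ye \cite{SY}]\label{thm-minimal}
Let $(\hat X,T)$ be a minimal t.d.s., $d\in\N$ and $x\in\hat X$. Then the systems $(N_d(\hat X),\langle\tau_d,\sigma_d\rangle)$, $(\Q^{[d]}(\hat X),\G^{[d]})$ and $(\overline{\F^{[d]}}(x^{[d]}),\F^{[d]})$ are minimal.
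\end{thm}

\end{document}
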